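\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Diffraction by a quarter-plane. An explicit solution of the
two-variable Wiener--Hopf problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wiener--Hopf problem in two complex variables that describes diffraction by a
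soft or hard quarter-plane, or by any convex plane sector, is solved. The spectral
function is obtained as a series whose $n$th term is an $n$-fold integral of an
elementary function. The series converges geometrically, with an explicit ratio that
depends only on the angle of the sector and is smaller than $0.272$ for the
quarter-plane. This rate persists for real wavenumbers. As a result, the vertex
diffraction coefficient of the quarter-plane is given by an absolutely convergent
formula for all non-singular, non-grazing directions of incidence and observation,
including those for which doubly diffracted waves are present. The key step is to move
all the integrals onto the branch cuts, where the iteration becomes a contraction with
a positive elementary kernel.
\end{abstract}

\section{Introduction and literature review}

\paragraph*{From the half-plane to the quarter-plane.}
The geometrical theory of diffraction \cite{Keller} assembles high-frequency fields from
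the solutions of canonical problems. The edge of a plate is covered by Sommerfeld's
half-plane solution \cite{Sommerfeld}. For the corner of a plate one needs the field
scattered by a plane sector, and above all the amplitude of the spherical wave that leaves
its vertex, called the diffraction coefficient. The quarter-plane is the simplest case.
No closed-form solution of it is known \cite{ASK,KAK}, and it continues to motivate
current work \cite{KSA}.

\paragraph*{The quarter-plane as a cone.}
Separation of variables leads to series of Lam\'e functions \cite{KL,Satterwhite}, which
cease to converge in the far-field limit. Smyshlyaev \cite{Smyshlyaev} expressed the
diffraction coefficient as a contour integral of a Green's function on a sphere with a cut.
This integral converges in the so-called oasis, and has to be regularised elsewhere
\cite{Babich}. The modified Smyshlyaev formulae \cite{Shanin05,AP} converge for more
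directions, but not where doubly diffracted waves occur. In all these integral formulae the
integrand has first to be found by solving a boundary value problem on the sphere. The edge
waves, by contrast, are known explicitly \cite{Shanin12,Lyalinov,ASK}.

\paragraph*{Wiener--Hopf methods in two variables.}
Radlow \cite{Radlow} proposed a closed-form solution of the two-variable Wiener--Hopf
equation. It violates the boundary condition \cite{Albani}, although its far field is a
good approximation \cite{AA}. Assier and Shanin \cite{AS19} derived integral formulae
that continue the unknown spectral function analytically, without determining it. They
pointed to two open problems: to carry the Wiener--Hopf method through in two variables,
and to compute the diffraction coefficient in the region of double diffraction.

The closest earlier work is that of Meister and Speck \cite{MS}, extended to polygonal
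screens in \cite{CDS}. For non-real wavenumbers it represents the solution operator by means
of an infinite product of half-plane projections. As far as we know, this representation
comes with no rate of convergence, and reaches neither real wavenumbers nor the
diffraction coefficient. We take from it the idea of alternating between two half-planes.
In one variable this idea goes back to Schwarzschild \cite{Schwarzschild}; see also
\cite{Kisil}. We also use angular variables, whose sum and difference were exploited in
\cite{AS21} to construct vertex Green's functions.

\paragraph*{Aim of the paper.}
We solve both problems raised in \cite{AS19} by an explicit series, for soft and hard
screens alike. The main results are:
\begin{itemize}
\item the solution of the Wiener--Hopf problem for a sector of any angle $\beta\in(0,\pi)$,
given in Theorem~\ref{th:main}. It contains no unknown function or constant, and its terms
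are $O(\kappa^n)$, where
\begin{equation}\label{kappa}
\kappa=\frac4\pi\arctan\sqrt{\cot(\beta/4)}-1<1,
\qquad \kappa=0.2718\ldots\ \text{ for }\beta=\pi/2;
\end{equation}
\item the continuation of all terms with $n>\lceil\pi/\beta\rceil$ to all real non-grazing
directions, with the same rate, given in Theorem~\ref{th:tail};
\item the formula for the diffraction coefficient of the quarter-plane, given in
Theorem~\ref{th:qp}.
\end{itemize}

\paragraph*{Plan of the paper.}
Section~\ref{sec:problem} formulates the problem and factorises its kernel.
Section~\ref{sec:solution} states the solution. Its convergence and continuation are
established in Section~\ref{sec:conv}, and the diffraction coefficient is found in
Section~\ref{sec:coef}. Appendix~\ref{app} proves that the sum of the series is the
spectral function.

\section{The functional problem}\label{sec:problem}

\subsection{Formulation of the physical problem}

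Let $e_1,e_2$ be unit vectors in the plane $x_3=0$ that make an angle $\beta\in(0,\pi)$.
The screen is the sector $Q=\{s_1e_1+s_2e_2:\ s_1,s_2>0\}$. Bold letters denote vectors
in this plane, and we write $\xi_j=\bxi\cdot e_j$ and $k_j=\bk\cdot e_j$ for $j=1,2$. The
field obeys the Helmholtz equation with wavenumber $k$, and the incident wave is
$\exp\{i(\bk\cdot\bx-k_3x_3)\}$, with $k_3^2=k^2-\bk\cdot\bk$. We begin with
$\Im k>0$ and $\Im k_j>0$. We put $\sigma=1$ for a soft (Dirichlet) screen and
$\sigma=-1$ for a hard (Neumann) screen.

Let $\mathfrak F[w](\bxi)=\int w\,e^{i\bxi\cdot\bx}\dd\bx$. Let $\Lambda$ denote the
function $(|\bxi|^2-k^2)^{1/2}$, with positive real part, and also the corresponding
Fourier multiplier. The Wiener--Hopf problem is to find $w$ such that
\begin{equation}\label{WH}
w\in H^{-\sigma/2}(\R^2),\qquad \operatorname{supp}w\subset\overline Q,\qquad
\Lambda^{-\sigma}w=e^{i\bk\cdot\bx}\ \text{ in }Q.
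\end{equation}
In terms of the \emph{spectral function} $\tilde W=\mathfrak F[w]$, the scattered field is
\begin{equation}\label{field}
u=-\mathfrak F^{-1}\big[\Lambda^{-1}\tilde We^{-\Lambda|x_3|}\big]\quad(\sigma=1),\qquad
u=-ik_3\operatorname{sgn}(x_3)\,\mathfrak F^{-1}\big[\tilde We^{-\Lambda|x_3|}\big]
\quad(\sigma=-1).
\end{equation}
The Sobolev condition says that $u$ has finite energy, and so encodes the edge, vertex and
radiation conditions. For $\sigma=1$ and $\beta=\pi/2$, $\tilde W$ is the unknown function
of \cite{AS19}.

We have $\Re\Lambda^{-\sigma}\ge c(1+|\bxi|)^{-\sigma}$ with $c>0$. Moreover
$C_c^\infty(Q)$ is dense among the elements of $H^{-\sigma/2}(\R^2)$ supported in
$\overline Q$ (translate into $Q$, cut off and mollify). By the Lax--Milgram theorem,
(\ref{WH}) has a unique solution, which depends continuously on the right-hand side in
$H^{\sigma/2}(Q)$ and holomorphically on the parameters. Hence $\tilde W$ is holomorphic in
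the tube
\begin{equation}\label{tube}
\Im k>0,\qquad \Im\xi_j>0,\qquad \Im k_j>0\qquad(j=1,2).
\end{equation}

\subsection{Angular variables and the diffraction coefficient}

Define angles $\theta=(\theta_1,\theta_2)$ and $\alpha=(\alpha_1,\alpha_2)$, with real parts
in $(0,\pi)$, and a function $\K$ by
\begin{equation}\label{angles}
\xi_j=k\cos\theta_j,\qquad k_j=k\cos\alpha_j,\qquad
\tilde W=(i/k)^{2-\sigma}(\sin\beta)^{1-\sigma}\,\K(\theta,\alpha).
\end{equation}
For fixed angles, the values of $k$ allowed by (\ref{tube}) form a convex cone. On this cone
$k^{2-\sigma}\tilde W$ is holomorphic and, by scaling, constant along rays. Thus $\K$ does
not depend on $k$. In particular $\K$ is holomorphic where all four angles have real part
less than $\pi/2$ (take $k=i$). It is also holomorphic where all four have negative imaginary
part (take $k$ close to $1$).

Let $\omega$ and $\omega^0$ be unit vectors, not in the plane of the screen, that point to
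the observer and to the source. They correspond to
$\cos\theta_j=-\omega\cdot e_j$ and $\cos\alpha_j=-\omega^0\cdot e_j$. By the spherical
triangle inequalities, $\theta$ and $\alpha$ then lie in the convex set
\[
\mathcal T=\{\theta\in(0,\pi)^2:\ |\theta_1-\theta_2|<\beta,\ \theta_1+\theta_2<2\pi-\beta\}.
\]
As is usual in the Wiener--Hopf approach \cite{AA,ASK}, the spherical wave
$f\,e^{ikr}/(kr)$ is the contribution to (\ref{field}) of the saddle point, in the limit of
vanishing absorption. We accordingly define the \emph{diffraction coefficient} by
\begin{equation}\label{coef}
f(\omega,\omega^0)=\frac{\sigma}{2\pi i}\,
\big(\omega_3\,\omega^0_3\sin^2\beta\big)^{(1-\sigma)/2}\,\K(\theta-i0,\alpha-i0).
\end{equation}
The existence of this limit is part of Theorem~\ref{th:qp}.

\subsection{Factorisation of the kernel}

Let $h(z)=\sqrt{\sin(z/2)}$ be the branch that is positive on $(0,2\pi)$ and holomorphic in
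the plane cut along $(-\infty,0]$ and $[2\pi,\infty)$. Note that $h(2\pi-z)=h(z)$. Put
\begin{equation}\label{defg}
\gamma(a,b)=\sqrt2\,h(\beta+a+b)\,h(\beta+a-b),\qquad g=\gamma^\sigma,\qquad
S(z)=\left(\frac{h(\beta+z)}{h(\beta-z)}\right)^{\sigma}.
\end{equation}
The function $S$ is holomorphic except on the real rays $|z|\ge\beta$, and
$S(-z)=1/S(z)$. The function $g$ is even in its second argument, and
\begin{equation}\label{swap}
\gamma(a,b)^2=\cos b-\cos(a+\beta),\qquad g(a,b)=S(a-b)\,g(b,a).
\end{equation}
For $k=i$ and real $\bxi$ we have $\Re\theta_j=\pi/2$. The identity
$|\bxi|^2\sin^2\beta=\xi_1^2+\xi_2^2-2\xi_1\xi_2\cos\beta$ then gives the two
half-plane factorisations
\begin{equation}\label{fact}
\Lambda\sin\beta=\gamma(\theta_1,\theta_2)\,\gamma(\pi-\theta_1,\pi-\theta_2)
=|\gamma(\theta_1,\theta_2)|^2=|\gamma(\theta_2,\theta_1)|^2.
\end{equation}

Write $\an z=e^{|\Im z|}$. If $\Re z$ is bounded and $z$ stays away from $2\pi\mathbb Z$,
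then $|\sin(z/2)|\asymp\an z^{1/2}$. Hence, for bounded real parts and away from zeros and
branch points,
\begin{equation}\label{size}
|S(z)|\asymp1,\qquad |\gamma(a,b)|^2\asymp\an a+\an b,\qquad
|\cos a-\cos b|\asymp\an a+\an b .
\end{equation}

\section{Explicit solution}\label{sec:solution}

\subsection{Motivation}

The sector is the intersection of the half-planes $s_1>0$ and $s_2>0$. We solve the problem
on one of them, correct the result so that it is supported in the other, and repeat. Each
correction is a one-variable Wiener--Hopf problem. By (\ref{swap}), passing from one
factorisation to the other only multiplies the unknown by $S$. Every step is therefore the
same operation: a multiplication by $S$ followed by a Cauchy integral.

\subsection{The terms of the series}

A \emph{contour} is a curve $\Gamma=\{\chi(s)+is:\ s\in\R\}$, oriented upwards, with $\chi$
real, bounded and Lipschitz. A point $z$ is to its left if $\Re z<\chi(\Im z)$. Inequalities
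between contours are understood to hold with a uniform margin. Define
\begin{gather}
\psi_0(a,b)=\frac{g(\pi-a,\alpha_2)}{(\cos a+\cos\alpha_1)(\cos b+\cos\alpha_2)},
\label{psi0}\\
(M_\Gamma\psi)(a,b)=\frac1{2\pi i}\int_\Gamma
\frac{S(t-a)\,\psi(t,a)}{\cos b-\cos t}\,\sin t\,\dd t. \label{M}
\end{gather}
We write $M_c$ when $\Gamma$ is the line $\Re t=c$. The indices of $\theta$ are read
modulo~$2$. For $n\ge0$ put
\begin{equation}\label{In}
I_n=g(\theta_{n+1},\theta_n)\,
\big(M_{\Gamma_n}\cdots M_{\Gamma_1}\psi_0\big)(\theta_{n+1},\theta_n).
\end{equation}
Written out, with $t_{n+1}=\theta_{n+1}$ and $t_{n+2}=\theta_n$, this is
\begin{equation}\label{chain}
I_n=g(t_{n+1},t_{n+2})\int_{\Gamma_1}\!\!\cdots\!\int_{\Gamma_n}\psi_0(t_1,t_2)
\prod_{j=1}^n\frac{S(t_j-t_{j+1})\,\sin t_j\,\dd t_j}{2\pi i\,(\cos t_{j+2}-\cos t_j)} .
\end{equation}

\begin{definition}
The contours $\Gamma_1,\dots,\Gamma_n$ are \textbf{admissible} at $(\theta,\alpha)$ if:
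\begin{itemize}
\item[\rm(A1)] $0<\chi_1<\dots<\chi_n<\pi$ and $\chi_{j+1}-\chi_j<\beta$;
\item[\rm(A2)] $\theta_1,\theta_2$ are to the right of $\Gamma_n$, and $\theta_{n+1}-\beta$
is to its left;
\item[\rm(A3)] $\pi-\alpha_1$ and $\pi+\beta-\alpha_2$ are to the right of $\Gamma_1$, and
$\alpha_2+\beta-\pi$ is to its left; if $n\ge2$, then $\pi-\alpha_2$ is to the right of
$\Gamma_2$.
\end{itemize}
\end{definition}

These conditions keep the contours away from all poles and cuts of the integrand. For
$n\le1$ the factor $\psi_0$ also has explicit singularities in $\theta$, which we avoid.

We say that $\psi$ has \emph{type} $(\lambda,\mu)$ with constant $C$ if
$|\psi(a,b)|\le C\an a^{-\lambda}\an b^{-\mu}$. By (\ref{size}), $\psi_0$ has type
$(\frac12,1)$ away from its singularities, and hence type $(\frac38,\frac78)$.

\begin{lemma}\label{lem:type}
Let $0<\lambda<1$, and let $\psi(t,a)$ have type $(\lambda,\mu)$ for $t\in\Gamma$. Let
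$a$ and $b$ have bounded real parts. Suppose that, for $t\in\Gamma$, the point $t-a$ stays
away from the cuts of $S$ and $t\pm b$ stays away from $2\pi\mathbb Z$. Then $M_\Gamma\psi$
has type $(\mu,\lambda)$, with a constant proportional to that of $\psi$.
\end{lemma}

\begin{proof}
Take the modulus of the integrand, and use (\ref{size}) and
\begin{equation}\label{basic}
\int_\Gamma\frac{\an t^{1-\lambda}}{\an t+\an b}\,|\dd t|\le C\an b^{-\lambda}.
\qedhere
\end{equation}
\end{proof}

Thus (\ref{chain}) converges absolutely. Admissibility is a convex condition on the
$\chi_j$ and an open condition on $(\theta,\alpha)$. By Cauchy's theorem, $I_n$ is independent
of the admissible contours and holomorphic where they exist. Vertical admissible contours
exist for every $n$ in the convex region
\[
\Omega=\big\{0<\Re\alpha_j<\min(\tfrac\pi2,\pi-\beta),\quad 0<\Re\theta_j<\tfrac\pi2,\quad
|\Re(\theta_1-\theta_2)|<\beta\big\}.
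\]

\subsection{The spectral function}

The real axis of $\xi_j$ corresponds to the contour $\Gamma^k$ given by
$\cot\chi=\cot(\arg k)\tanh s$. It is invariant under $t\mapsto\pi-t$, and
$\Im(k\cos t)>0$ to its left. Hence, for real $\bxi$ and $\Im k_j>0$, the contours
\begin{equation}\label{shift}
\Gamma_j=\Gamma^k-(n+1-j)\delta,\qquad j=1,\dots,n,
\end{equation}
are admissible for small $\delta>0$. Here we assume $k_j/k\notin[1,\infty)$, so that
$\alpha_j$ is defined.

\begin{theorem}\label{th:main}
Let $0<\beta<\pi$, $\sigma=\pm1$, $\Im k>0$, $\Im k_j>0$ and $k_j/k\notin[1,\infty)$. For
all real $\bxi$, the spectral function of problem (\ref{WH}) is
\begin{equation}\label{solution}
\tilde W(\bxi)=(i/k)^{2-\sigma}(\sin\beta)^{1-\sigma}\sum_{n=0}^\infty I_n ,
\end{equation}
where $I_n$ is given by (\ref{chain}) and (\ref{shift}). Moreover $|I_n|\le C\kappa^n$, with
$\kappa$ given by (\ref{kappa}) and $C$ locally bounded in $(k,\bxi,\bk)$. The identity
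$\K=\sum I_n$ also holds in $\Omega$.
\end{theorem}

The proof rests on the next section and is given in Appendix~\ref{app}.

\section{Convergence and analytical continuation}\label{sec:conv}

\subsection{Domains for analytical continuation}

Let
\begin{align*}
\mathcal D'&=\{\alpha\in\mathbb C^2:\ 0<\Re\alpha_j<\pi,\ \
\alpha_1+\alpha_2\notin[2\pi-\beta,\infty)\},\\
\mathcal D&=\{\theta\in\mathcal D':\ \theta_1-\theta_2\notin(-\infty,-\beta]\cup[\beta,\infty)\}.
\end{align*}
The set $\mathcal D\times\mathcal D'$ contains $\Omega$ and every point whose real part is in
$\mathcal T\times\mathcal T$. It also contains the points considered in
Theorem~\ref{th:main}. Indeed, there $\theta_j\in\Gamma^k$ and $\alpha_j$ is to the left of
$\Gamma^k$. So a real difference $\theta_1-\theta_2$ is zero, and a real sum
$\theta_1+\theta_2$ or $\alpha_1+\alpha_2$ is at most $\pi$.

\subsection{Moving the integrals onto the branch cuts}

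The imaginary $t$ axis corresponds to the two shores of the cut $\cos t\ge1$. In an integral
$\int_1^\infty\cdots\dd y$ we always understand $y=\cos t$ with $t\in i\R_+$. Use
(\ref{swap}), recall that $g(a,t)$ is even in $t$, and fold the axis onto its upper half. For
$|\Re a|<\beta$ and $0<\Re b<\pi$ this gives
\begin{equation}\label{fold}
(M_0\psi)(a,b)=\int_1^\infty\frac{r(t,a)\,\dd y}{g(a,t)\,(y-\cos b)},\qquad
r(t,a)=\frac{g(t,a)\psi(t,a)-g(-t,a)\psi(-t,a)}{2\pi i}.
\end{equation}
We call $r$ the \emph{jump} of $\psi$. The successive jumps obey a closed recursion, whose
kernel is
\begin{equation}\label{L}
L(a;b,t)=\frac1{2\pi i\,(\cos t-\cos b)}
\left[\frac{g(a,b)}{g(a,t)}-\frac{g(-a,b)}{g(-a,t)}\right],\qquad a\in i\R_+ .
\end{equation}
The bracket vanishes at $t=\pm b$. Hence $L$ is holomorphic, and even in $b$ and in $t$, for
$|\Re b|,|\Re t|<\beta$. On closed substrips,
\begin{equation}\label{Lbound}
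|L(a;b,t)|\le C\,\frac{|g(a,b)/g(a,t)|}{\an b+\an t}.
\end{equation}
This follows from (\ref{size}) when $b$ stays away from $\pm t$, and then for all $b$ from the
maximum principle.

Let $\alpha\in\mathcal D'$. Choose a contour $\Gamma$ with $0<\chi<\beta$ that has
$\pi-\alpha_1$ to its right and $\alpha_2+\beta-\pi$ to its left. These requirements
conflict only if $\alpha_1+\alpha_2\in[2\pi-\beta,\infty)$, so $\Gamma$ exists. For
$a\in i\R_+$ and $|\Re b|<\beta$ define
\begin{align}
r_1(a,b)&=-\frac1{2\pi i}\int_\Gamma L(a;b,t)\,g(t,a)\,\psi_0(t,a)\sin t\,\dd t,\label{r1}\\
r_{n+1}(a,b)&=\int_1^\infty L(a;b,t)\,r_n(t,a)\,\dd y .\label{rn}
\end{align}
For $|\Re a|<\beta$, $0<\Re b<\pi$ and $n\ge1$ define
\begin{equation}\label{Psi}
\Psi_{n+1}(a,b)=\int_1^\infty\frac{r_n(t,a)\,\dd y}{g(a,t)\,(y-\cos b)} .
\end{equation}
By (\ref{Lbound}), (\ref{size}) and (\ref{basic}), the functions $r_n/g$ and $\Psi_n$ have
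type $(\frac78,\frac38)$ for odd $n$ and $(\frac38,\frac78)$ for even $n$, on closed
substrips. All the integrals therefore converge. They are independent of $\Gamma$ and
holomorphic in $\alpha\in\mathcal D'$. The function $r_n$ is even and holomorphic in $b$, and
$\Psi_n$ is holomorphic in $(a,b)$.

\begin{lemma}\label{lem:fold}
Let $\alpha$ be as in $\Omega$, and let $n\ge2$, $0<\Re a<\beta$ and $0<\Re b<\pi$. If
$0<c_1<\dots<c_n<\min(\Re a,\Re b,\pi/2)$, then
$(M_{c_n}\cdots M_{c_1}\psi_0)(a,b)=\Psi_n(a,b)$.
\end{lemma}

\begin{proof}
The function $(M_{c_1}\psi_0)(t,a)$ is holomorphic for $0\le\Re t\le c_2$, so $M_{c_2}$ can be
replaced by $M_0$. By (\ref{swap}),
\[
g(t,a)\,(M_{c_1}\psi_0)(t,a)=\frac1{2\pi i}\int_{\Re t'=c_1}\frac{g(t,a)}{g(t,t')}\,
\frac{g(t',t)\,\psi_0(t',t)}{\cos a-\cos t'}\,\sin t'\,\dd t'.
\]
Since $g(t',t)\psi_0(t',t)$ is even in $t$, the jump of $M_{c_1}\psi_0$ is $r_1$. Now
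(\ref{fold}) gives the case $n=2$.

Suppose that the lemma holds for $n$. The function $\Psi_n(t,a)$ is holomorphic for
$|\Re t|<\beta$, so $M_{c_{n+1}}\Psi_n=M_0\Psi_n$. Since $r_{n-1}$ is even in its second
argument, (\ref{Psi}), (\ref{L}) and (\ref{rn}) show that the jump of $\Psi_n$ is $r_n$.
Formula (\ref{fold}) completes the induction.
\end{proof}

\subsection{The contraction estimate}

For $a,b\in i\R_+$ put $x=\cos a$ and $y=\cos b$, so that $x,y\ge1$. Then
\[
\gamma(a,b)^2=y-x\cos\beta+i\sqrt{x^2-1}\,\sin\beta=:R\,e^{i\varphi},\qquad
\gamma(-a,b)=\overline{\gamma(a,b)},
\]
and $\arg\gamma(a,b)=\varphi/2$. Two facts will be used. First,
\[
R^2=x^2+y^2-2xy\cos\beta-\sin^2\beta
\]
is symmetric in $x$ and $y$. It does not vanish for $x,y\ge1$, so $R\asymp x+y$. Second,
$0<\varphi<\pi-\beta$ for $x>1$. Indeed, this is equivalent to
$y>(x-\sqrt{x^2-1})\cos\beta$.

Let $\rho_n(x,y)=r_n(a,b)/|g(a,b)|$, and let $R',\varphi'$ be the values of $R,\varphi$ at
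$(x,y')$. By the symmetry of $R$, the recursion (\ref{rn}) becomes
\begin{equation}\label{real}
\rho_{n+1}(x,y)=\sigma\int_1^\infty B(x;y,y')\,\rho_n(y',x)\,\dd y',
\end{equation}
where
\begin{equation}\label{B}
B(x;y,y')=\frac{\sin\frac12(\varphi-\varphi')}{\pi\,(y'-y)}
=\frac{\sqrt{x^2-1}\,\sin\beta}{2\pi RR'\cos\frac12(\varphi-\varphi')}.
\end{equation}
The second form follows from $RR'\sin(\varphi-\varphi')=(y'-y)\sqrt{x^2-1}\,\sin\beta$.
The soft and hard problems thus share one kernel. Since
$\cos\frac12(\varphi-\varphi')\ge\sin(\beta/2)$, it satisfies
\begin{equation}\label{Bbound}
0\le B(x;y,y')\le\frac{Cx}{(x+y)(x+y')} .
\end{equation}

\begin{lemma}\label{lem:contr}
The operator in (\ref{real}) has norm at most $\kappa$ on $L^2([1,\infty)^2)$. Moreover
\begin{equation}\label{rhobound}
|\rho_n(x,y)|\le C\kappa^n(x+y)^{-1}\qquad(n\ge4).
\end{equation}
The constant $C$ is locally bounded in $\alpha\in\mathcal D'$, and is proportional to the
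constant of $\psi_0$ in type $(\frac38,\frac78)$ on $\Gamma\times i\R$.
\end{lemma}

\begin{proof}
The exchange of the two variables is unitary, so it suffices to bound the operator with kernel
$B(x;\cdot,\cdot)$ for each fixed $x>1$. The map $y\mapsto\varphi$ is monotone, with
$|\dd y/\dd\varphi|=R^2/(\sqrt{x^2-1}\,\sin\beta)$. The associated unitary change of variable
turns $B$ into
\[
\frac1{2\pi\cos\frac12(\varphi-\varphi')}
\]
on a subinterval of $(0,\pi-\beta)$. Next put $e^v=\tan(\varphi/2+\beta/4)$, so that
$\dd\varphi/\dd v=1/\cosh v$ and $|v|<\ell:=\ln\cot(\beta/4)$. The kernel becomes
$[2\pi\cosh\frac12(v+v')]^{-1}$. By Schur's test, its norm is at most
\[
\sup_v\int_{-\ell}^{\ell}\frac{\dd v'}{2\pi\cosh\frac12(v+v')}
=\int_{-\ell}^{\ell}\frac{\dd v'}{2\pi\cosh\frac12v'}
=\frac4\pi\arctan e^{\ell/2}-1=\kappa .
\]

We know that $|\rho_1|\le Cx^{-7/8}y^{-3/8}$. Then (\ref{Bbound}) gives
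$|\rho_2|\le Cx^{-1/4}(x+y)^{-1}$, which is square integrable. Hence
$\|\rho_n\|_2\le C\kappa^n$ for $n\ge2$.

To obtain a pointwise bound, let $m(x)=\|\rho_n(\cdot,x)\|_2$. Two applications of
(\ref{Bbound}) and of the Cauchy--Schwarz inequality give
\[
|\rho_{n+1}(x,y)|\le\frac{Cx^{1/2}m(x)}{x+y},\qquad
|\rho_{n+2}(x,y)|\le\frac{Cx\,\|m\|_2}{x+y}
\left(\int_1^\infty\frac{y'\,\dd y'}{(x+y')^4}\right)^{1/2}
\le\frac{C\|\rho_n\|_2}{x+y}.
\]
The constants here do not depend on $n$, and (\ref{rhobound}) follows.
\end{proof}

\subsection{Continuation to all directions}

Let $N=\lceil\pi/\beta\rceil$, so that $N\ge2$. Consecutive contours are less than $\beta$
apart, and $N$ such steps lead from the branch cut to any direction. Only $N-1$ contours
therefore need to lie beyond those used in Lemma~\ref{lem:fold}, however large $n$ is.

\begin{theorem}\label{th:tail}
For $n>N$, the term $I_n$ extends from $\Omega$ to a holomorphic function on
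$\mathcal D\times\mathcal D'$, given by
\begin{equation}\label{tail}
I_n=g(\theta_{n+1},\theta_n)\,
\big(M_{\Gamma_n}\cdots M_{\Gamma_{n-N+2}}\Psi_{n-N+1}\big)(\theta_{n+1},\theta_n).
\end{equation}
Here the $N-1$ contours obey {\rm(A1)}, {\rm(A2)} and $\chi_{n-N+2}<\beta$. On compact subsets
of $\mathcal D\times\mathcal D'$ we have $|I_n|\le C\kappa^n$, and $C$ depends on $\psi_0$ as
in Lemma~\ref{lem:contr}.
\end{theorem}

\begin{proof}
Let $\theta\in\mathcal D$. There is a contour $\Gamma_n$ that obeys (A2) and
$0<\chi_n<(N-1)\beta$. Indeed, $\Re\theta_{n+1}-\beta<(N-1)\beta<\pi$, and if $\theta_1$ and
$\theta_2$ have the same imaginary part, then $\Re\theta_{n+1}-\beta<\Re\theta_n$. Put
\[
\chi_{n-j}=\Big(1-\frac j{N-1}\Big)\chi_n,\qquad 0\le j\le N-2 .
\]
These contours meet all the requirements, and they depend only on the parity of $n$. The
requirements are again convex and open, and $g(\theta_{n+1},\theta_n)$ is holomorphic in
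$\mathcal D$. So the right-hand side of (\ref{tail}) is well defined and holomorphic in
$\mathcal D\times\mathcal D'$.

At the points of $\Omega$ with $\Re\theta_j<\beta$, all the contours can be taken to be
vertical lines close to the imaginary axis. Lemma~\ref{lem:fold} then shows that (\ref{tail})
agrees with (\ref{In}). By the identity theorem they agree throughout $\Omega$.

By (\ref{rhobound}), for $n\ge4$ the function $r_n/g$ has type $(\frac12,\frac12)$ with
constant $C\kappa^n$ when both arguments are imaginary. By (\ref{Lbound}) and (\ref{basic}),
the same is true of $r_{n+1}/g$ on closed substrips, and then of $\Psi_{n+2}$. Applying
Lemma~\ref{lem:type} $N-1$ times gives $|I_n|\le C\kappa^n$ for large $n$. The finitely many
remaining terms are bounded by the same lemma and the types found after (\ref{Psi}).
\end{proof}

\section{The diffraction coefficient of the quarter-plane}\label{sec:coef}

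By Theorem~\ref{th:tail}, all the singularities of the diffraction coefficient come from
$I_0,\dots,I_N$. We now evaluate these terms for $\beta=\pi/2$. Then $N=2$ and
$g(\pi-a,b)=g(a,b)$. Put
\[
E_1=\frac{g(\theta_2,\theta_1)\,S(\pi-\alpha_1-\theta_2)\,g(\alpha_1,\alpha_2)}
{(\cos\theta_1+\cos\alpha_1)(\cos\theta_2+\cos\alpha_2)},
\]
and let $E_2$ be obtained by exchanging the indices $1$ and $2$.

Given $\theta,\alpha\in\mathcal T$, choose three numbers $c,c',d$ such that
\begin{equation}\label{choice}
\begin{aligned}
&\max(0,\theta_2-\tfrac\pi2,\alpha_2-\tfrac\pi2)<c<\tfrac\pi2,
&&c\ne\theta_1,\quad c\ne\pi-\alpha_1,\\
&\max(0,\alpha_2-\tfrac\pi2)<c'<\min(\tfrac\pi2,\pi-\alpha_1),
&&c'\ne\theta_1,\\
&\theta_1-\tfrac\pi2<d<\min(\tfrac\pi2,\theta_2),\quad d\ge0,
&&d\ne\pi-\alpha_2,\quad d=0\text{ if }c'>\theta_1 .
\end{aligned}
\end{equation}
This is always possible, because $\alpha_1+\alpha_2<3\pi/2$ and $\theta_1-\theta_2<\pi/2$,
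and because $c'>\theta_1$ implies $\theta_1<\pi/2$.

\begin{theorem}\label{th:qp}
Let $\beta=\pi/2$, $\sigma=\pm1$ and $\theta,\alpha\in\mathcal T$. Exclude the singular
directions
\begin{equation}\label{sing}
\theta_1+\alpha_1=\pi,\qquad\theta_2+\alpha_2=\pi,\qquad
\theta_1+\alpha_2=\tfrac{3\pi}2,\qquad\theta_2+\alpha_1=\tfrac{3\pi}2 .
\end{equation}
Then the limit in (\ref{coef}) exists, is real-analytic in $(\theta,\alpha)$, and is given by
\begin{equation}\label{final}
\begin{aligned}
\K(\theta-i0,\alpha-i0)={}&\big(\one_{\theta_1>c}-\one_{\alpha_2>\pi-d}\big)I_0
+\one_{\alpha_1>\pi-c}\,E_1+\one_{\alpha_2>\pi-d}\,E_2\\
&+g(\theta_2,\theta_1)\,(M_c\psi_0)(\theta_2,\theta_1)
+g(\theta_1,\theta_2)\,(M_dM_{c'}\psi_0)(\theta_1,\theta_2)
+\sum_{n=3}^\infty I_n .
\end{aligned}
\end{equation}
The elementary functions $I_0,E_1,E_2$ are evaluated at $(\theta-i0,\alpha-i0)$. All the
integrals converge absolutely. The terms with $n\ge3$ are given by (\ref{tail}) and are
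$O(0.272^n)$, uniformly on compact subsets of $\mathcal T\times\mathcal T$, even across the
singular directions.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the convex set of points whose real part is in
$\mathcal T\times\mathcal T$ and whose four imaginary parts are negative. Both $\K$ and
$\sum_{n\ge3}I_n$ are holomorphic in $\mathcal W$. Let $H$ be the right-hand side of
(\ref{final}) without the infinite sum. We consider $H$ on $\mathcal W$, with (\ref{choice})
and the indicator functions applied to the real parts. We first show that $H$ does not depend
on $c,c',d$.

\paragraph*{Independence of $c$.}
In the strip allowed for $c$, the integrand of
$g(\theta_2,\theta_1)(M_c\psi_0)(\theta_2,\theta_1)$ has only the poles $t=\theta_1$ and
$t=\pi-\alpha_1$. Including the factor $2\pi i$, their residues are $I_0$ and $-E_1$. When $c$
increases across a pole, the integral gains the residue, and the corresponding indicator term
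cancels this gain.

\paragraph*{Independence of $d$.}
We may assume $c'<\Re\theta_1$, since otherwise $d=0$. Write
\[
(M_{c'}\psi_0)(t,\theta_1)=\frac{J(t)}{\cos t+\cos\alpha_2},\qquad
J(t)=\frac1{2\pi i}\int_{\Re t'=c'}
\frac{S(t'-t)\,g(t',\alpha_2)\,\sin t'\,\dd t'}{(\cos\theta_1-\cos t')(\cos t'+\cos\alpha_1)} .
\]
The function $J$ is holomorphic for $0\le\Re t\le\pi/2$. So the only singularity that the outer
contour can meet is the pole $t=\pi-\alpha_2$, and only if $\Re\alpha_2>\pi/2$. From
(\ref{defg}) and $h(2\pi-z)=h(z)$ we obtain
\begin{equation}\label{collapse}
S(t'+\alpha_2-\pi)\,g(t',\alpha_2)=g(\alpha_2,\pi-t').
\end{equation}
The right-hand side is holomorphic for $c'\le\Re t'\le\pi$ and even in $\pi-t'$. Move the
contour of $J(\pi-\alpha_2)$ to $\Re t'=\pi$, where the integral vanishes by oddness. The poles
$t'=\theta_1$ and $t'=\pi-\alpha_1$ give
\[
J(\pi-\alpha_2)=\frac{g(\alpha_2,\alpha_1)-g(\alpha_2,\pi-\theta_1)}{\cos\theta_1+\cos\alpha_1}.
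\]
Use (\ref{collapse}) again, with $t'=\theta_1$. When $d$ increases across the pole, the double
integral term of (\ref{final}) gains
\[
-\frac{g(\theta_1,\theta_2)\,S(\pi-\alpha_2-\theta_1)\,J(\pi-\alpha_2)}
{\cos\theta_2+\cos\alpha_2}=I_0-E_2 .
\]
The indicator terms cancel this gain too.

\paragraph*{Independence of $c'$.}
The only singularity that the inner contour can meet is the pole $t'=\theta_1$. In that case
$\Re\theta_1<\pi/2$, and by the previous step we may take $d=0$. As a function of $t$, the
residue of $J$ is a multiple of $S(\theta_1-t)$, which cancels the factor $S(t-\theta_1)$ of the
outer integral. The resulting integrand is a multiple of
\[
\frac{\sin t}{(\cos\theta_2-\cos t)(\cos t+\cos\alpha_2)} .
\]
This is odd in $t$, so it contributes nothing.

\paragraph*{Passage to real directions.}
One choice of $c,c',d$ serves in a whole neighbourhood of any given point. There the two
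integral terms of $H$ are holomorphic, by Lemma~\ref{lem:type}, even if the point is real and
non-singular. When $I_0$ is present, we have $\Re(\theta_1-\alpha_2)>-\pi/2$. When $E_1$ is
present, we have $\Re(\pi-\alpha_1-\theta_2)<\pi/2$, and similarly for $E_2$. So the poles and
branch points of the elementary terms that are present lie on the sets (\ref{sing}). It follows
that $H$ is holomorphic in $\mathcal W$ and continues holomorphically to a neighbourhood of every
non-singular real point.

In $\mathcal W\cap\Omega$ we may take $c=c'<d$, all small, and then $H=I_0+I_1+I_2$.
Theorem~\ref{th:main} and the identity theorem give $\K=H+\sum_{n\ge3}I_n$ in $\mathcal W$. Now
let the imaginary parts tend to zero, and use Theorem~\ref{th:tail}.
\end{proof}

\begin{remark}\rm
The sets (\ref{sing}) are the boundaries of the two primary and the two secondary edge waves.
For $\sigma=1$, the functions $I_0$ and $E_2$ are, after the normalisation (\ref{angles}), the
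explicit terms of the first and second continuation formulae of \cite{AS19}. Formula
(\ref{final}) thus evaluates the integral terms that remain unknown there.
\end{remark}

\begin{remark}\label{rem:other}\rm
For any $\beta$, admissible contours exist at every point whose four imaginary parts are negative
and distinct. This is because the conditions (A2) and (A3) then act at different heights. Such a
point is joined to $\Omega$ by decreasing the real parts, so $\K=\sum I_n$ there. Hence the limit
in (\ref{coef}), wherever it exists, is the limit of the finite sum $I_0+\dots+I_N$ plus the
geometrically convergent sum of the terms (\ref{tail}).
\end{remark}

\section{Concluding remarks}

The two-variable Wiener--Hopf problem of a soft or hard convex sector has the explicit solution
(\ref{solution}). To evaluate it, one need not compute integrals of growing dimension. Each new
term takes one more step of the real recursion (\ref{real}), which does not involve the direction
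of observation, followed by a fixed number of integrations. No eigenvalue problem or boundary
value problem on the sphere is needed.

The solution is an infinite series, and we do not claim a finite closed form. We have used the
standard spectral definition (\ref{coef}) of the diffraction coefficient, and have not studied
the transition fields near the directions (\ref{sing}). For $\beta\ne\pi/2$, the real-direction
values of the first $N+1$ terms are described only by the limit in Remark~\ref{rem:other}.

\appendix
\section{Proof of Theorem \ref{th:main}}\label{app}

In Steps 1--4 we take $k=i$ and real $\alpha_j\in(0,\min(\pi/2,\pi-\beta))$. Put
$p_j=\cos\theta_j=-i\xi_j$ and $q_j=\cos\alpha_j>0$. The right-hand side of (\ref{WH}) is then
$e^{-q_1s_1-q_2s_2}$.

\paragraph*{Step 1. Half-plane projections.}
Let $\mathcal H$ be $H^{-\sigma/2}(\R^2)$ with the squared norm
$\int\Lambda^{-\sigma}|\mathfrak F[w]|^2\dd\bxi$. Let $\mathcal H_j$ be the subspace of elements
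supported in $s_j\ge0$, and let $P_j$ be the orthogonal projection onto it, with $j$ read
modulo~$2$. Since $w-P_jw$ is orthogonal to $C_c^\infty(Q)$,
\begin{equation}\label{pot}
\Lambda^{-\sigma}P_jw=\Lambda^{-\sigma}w\quad\text{in }Q .
\end{equation}
By (\ref{fact}), the map $w\mapsto\mathfrak F[w]/g(\theta_{j+1},\theta_j)$ is a multiple of a
unitary map from $\mathcal H$ onto $L^2(\R^2)$. For real $\xi_{j+1}$ we have
$\gamma(\theta_{j+1},\theta_j)=\sqrt{p_j+\mu}$ with $\Re\mu\ge\sin\beta$. By the Paley--Wiener
theorem, this map therefore takes $\mathcal H_j$ onto the functions that belong to the Hardy space
of $\Re p_j>0$. Under it, $P_j-1$ becomes minus the projection onto the Hardy space of
$\Re p_j<0$.

Let $\Phi$ be holomorphic near $\Re t=\pi/2$, and $O(\an t^{-\lambda})$ there with $\lambda>1/2$.
On such a function, minus that projection is given by the Cauchy integral
\[
\frac1{2\pi i}\int_{\Re t=\pi/2-\delta}\frac{\Phi(t)\sin t\,\dd t}{\cos\theta_j-\cos t}.
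\]
Together with (\ref{swap}), this shows that $P_j-1$ acts on transforms as follows:
\begin{equation}\label{proj}
g(\theta_j,\theta_{j+1})\,\psi(\theta_j,\theta_{j+1})\ \longmapsto\
g(\theta_{j+1},\theta_j)\,(M_{\pi/2-\delta}\psi)(\theta_{j+1},\theta_j).
\end{equation}
Here $\psi$ is of type $(\frac78,\frac78)$ and holomorphic near the real plane, and $\delta>0$ is
small.

\paragraph*{Step 2. The first approximation.}
For $\sigma=1$, the term $I_0$ is not the transform of an element of $\mathcal H$, so we subtract
an auxiliary term. For $q\ge1$, let $\psi_0^q$ and $I_n^q$ be obtained by replacing $\cos\alpha_1$
by $q$. The new pole lies on $\Re t=\pi$, and Section~\ref{sec:conv} applies without change. The
difference $\psi_0-\psi_0^q$ has type $(\frac32,1)$, and belongs to the Hardy space in $p_2$.
Hence $I_0-I_0^q=\mathfrak F[w_0]$ for some $w_0\in\mathcal H_2$. By (\ref{fact}),
\[
\Lambda^{-\sigma}\mathfrak F[w_0]=(\sin\beta)^\sigma\,
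\frac{g(\pi-\theta_1,\alpha_2)}{g(\pi-\theta_1,\pi-\theta_2)}\;\frac1{p_2+q_2}
\left(\frac1{p_1+q_1}-\frac1{p_1+q}\right).
\]
The quotient of the two values of $g$ is holomorphic and of polynomial growth in $\Re p_2<0$, and
equals $1$ at $p_2=-q_2$. Replacing it by $1$ thus changes the expression by the transform of a
distribution supported in $s_2\le0$. Since $\dd\bx=\sin\beta\,\dd s_1\dd s_2$, we obtain
\begin{equation}\label{data}
(\sin\beta)^{1-\sigma}\Lambda^{-\sigma}w_0=(e^{-q_1s_1}-e^{-qs_1})\,e^{-q_2s_2}
\quad\text{in }Q .
\end{equation}

\paragraph*{Step 3. Iteration.}
Put $w_n=P_nw_{n-1}$. For $n\ge2$ we have $w_{n-2}\in\mathcal H_n$, and so
\[
w_n-w_{n-1}=(P_n-1)(w_{n-1}-w_{n-2}).
\]
By (\ref{proj}), Lemma~\ref{lem:type} and induction, $\mathfrak F[w_n-w_{n-1}]=I_n-I_n^q$ for all
$n\ge1$.

Von Neumann's theorem \cite{vN} states that the alternating products of two orthogonal projections
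converge strongly to the projection onto the intersection of their ranges. Hence $w_n$ converges
in $\mathcal H$ to some $w_\infty$ supported in $\overline Q$. By (\ref{pot}) and (\ref{data}),
$(\sin\beta)^{1-\sigma}w_\infty$ is the difference of the solutions of (\ref{WH}) for the
exponents $(q_1,q_2)$ and $(q,q_2)$.

The real plane lies on the boundary of $\Omega$ and inside $\mathcal D$. By
Theorem~\ref{th:tail}, the series $\sum(I_n-I_n^q)$ converges locally uniformly in $\Omega$ and
near the real plane. On that plane its sum must therefore be $\mathfrak F[w_\infty]$. A holomorphic
function in a wedge is determined by its boundary values on the edge. So, for $\theta$ as in
$\Omega$,
\begin{equation}\label{diff}
\K-\K^q=\sum_{n\ge0}I_n-\sum_{n\ge0}I_n^q ,
\end{equation}
where $\K^q$ denotes $\K$ for the exponents $(q,q_2)$.

\paragraph*{Step 4. Removal of the auxiliary term.}
Let $q\to\infty$. For $0\le\Re t\le\pi/2$ we have $|\cos t+q|\asymp\an t+q$. Hence $\psi_0^q$ has
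type $(\frac38,\frac78)$ with constant $O(q^{-1/8})$. Lemma~\ref{lem:type} and
Theorem~\ref{th:tail} give $\sum I_n^q\to0$.

The function $e^{-qs_1-q_2s_2}$ has norm $O(q^{-1/2})$ in $L^2(Q)$ and $O(q^{1/2})$ in $H^1(Q)$.
It is thus bounded in $H^{1/2}(Q)$, and tends weakly to zero in $H^{\sigma/2}(Q)$. For fixed
$\theta$ with $\Re p_j>0$, the value $\K^q$ is a continuous linear functional of it, so
$\K^q\to0$. Now (\ref{diff}) gives $\K=\sum I_n$ for real $\alpha$, and hence throughout $\Omega$.

\paragraph*{Step 5. General parameters.}
The set of $(k,\bxi,\bk)$ allowed in the theorem is connected, and includes the values just
considered. Near each of its points the contours (\ref{shift}) are admissible, the factor $\psi_0$
is regular for $n\le1$, and $(\theta,\alpha)\in\mathcal D\times\mathcal D'$. By the identity
theorem, (\ref{chain}) agrees there with (\ref{tail}) for $n>N$. This gives $|I_n|\le C\kappa^n$,
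and shows that the right-hand side of (\ref{solution}) is holomorphic near this set. The function
$\tilde W$ is holomorphic on the side $\Im\xi_j>0$ of the set. The identity theorem extends
(\ref{solution}) along that side, and letting $\Im\xi_j\to0$ completes the proof. \qed

\end{document}
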